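\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\UF}{\mathrm{UF}}
\title{\bfseries Overlapping Parity Checks for\\ Cover-Free and Union-Free Families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A family of subsets of an $n$-set is cover-free if no member lies in the union of two others, and union-free if the union of two members determines them.
We construct cover-free families of size $\Omega(1.13489^n)$ and union-free families of size $\Omega(2^{n/3})$.
The first bound shows that the base $1.134884\ldots$ of the probabilistic construction of Erd\H os, Frankl and F\"uredi is not optimal.
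The same method beats the constant-weight probabilistic bound for $(s,t)$-cover-free families for all $s,t\ge2$, and for $k$-independent families for all $k\ge3$.
The second bound improves the exponent $0.31349$ of Coppersmith and Shearer.
Both constructions thin the solution set of a random system of overlapping parity checks, the first following an approach of Bhandari and Khetan to trifferent codes.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
We identify a subset $x$ of $[n]=\{1,\ldots,n\}$ with its indicator, a binary \emph{word} of length $n$ and \emph{weight} $|x|$.
A family of words is \emph{cover-free} if $x\not\subseteq y\cup z$ for all distinct members $x,y,z$.
It is \emph{union-free} if any members with $x_1\cup x_2=x_3\cup x_4$ satisfy $\{x_1,x_2\}=\{x_3,x_4\}$.
Such families are also called $2$-disjunct and strongly union-free, respectively.
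They are the two classical designs for nonadaptive group testing with two defectives.
Write $\CF(n)$ and $\UF(n)$ for their maximum sizes.

\begin{theorem}\label{thm:main}
\[
 \CF(n)=\Omega(1.13489^n),\qquad \UF(n)=\Omega(2^{n/3}).
\]
\end{theorem}

The first bound is one instance of a wider phenomenon.
A family is \emph{$(s,t)$-cover-free} if no intersection of $s$ members lies in the union of $t$ other members.
It is \emph{$k$-independent} if every $k$ distinct members show all $2^k$ patterns among their coordinates.
Let $R_{s,t}$ and $R_k$ be the lower limits of $n^{-1}\log(\text{maximum size})$ in these two problems.
The standard construction samples words of one fixed weight and deletes a word from every offending tuple.
Let $B_{s,t}$ be the rate it gives for the first problem with the best weight, and $B_k$ the rate it gives for the second with weight $n/2$.
Formulas appear in~\eqref{eq:B}.
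The next theorem answers, for these parameters, the question whether that construction is optimal.

\begin{theorem}\label{thm:strict}
We have $R_{s,t}>B_{s,t}$ for $(s,t)=(1,2)$ and for all $s,t\ge2$.
We have $R_k>B_k$ for all $k\ge3$.
\end{theorem}

The cover-free construction rests on an identity.
If $x\subseteq y\cup z$ and the three words have equal weight, then their sum modulo two satisfies
\[
 |x+y+z|=|x|-2\,|(y\cap z)\setminus x|.
\]
In the standard construction a typical covered triple has $|x|\approx0.260n$, $|x+y|\approx0.238n$ and $|x+y+z|\approx0.222n$.
So the sum of all three words is sparser than any one word or any sum of two.
Now require every word to have odd parity on a short random list of coordinates.
If three words pass this check, so does their sum, and a sparse sum is the least likely to pass.
The check therefore discriminates slightly against covered triples.
Only $n/15$ disjoint checks of length $15$ fit into a word, but overlapping ones allow us to impose $5n/8$.
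We then thin the accepted words, delete close pairs, and delete the covered triples that are left.

The union-free construction has two obstacles, the equations $x_1\cup x_2=x_1\cup x_3$ and $x_1\cup x_2=x_3\cup x_4$.
A fixed system of parity checks can exclude the first equation completely.
However, it favours some solutions of the second, because three accepted words force their sum to satisfy the checks.
We cut the words into blocks and let the checks on each block have right-hand sides that are random functions of all earlier blocks.
Two words face the same right-hand sides in the block where they first differ, which is enough to exclude the first equation.
Four words face independent right-hand sides once they have separated, which makes the second equation rare.

Cover-free families go back to Kautz and Singleton \cite{KS64}.
In 1982 Erd\H os, Frankl and F\"uredi \cite{EFF} proved $1.134^n<\CF(n)<1.25^n$ for large $n$.
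Their lower bound uses the constant-weight construction, whose exact base is $1.134884\ldots$ (Section~\ref{sec:typical}).
This construction was developed further in \cite{DRR,DVPS}.
Independent families were introduced by Kleitman and Spencer \cite{KSp}, and are equivalent to binary covering arrays.
The bound $R_k\ge B_k$ is due to Roux \cite{Roux} for $k=3$ and to Franceti\'c and Stevens \cite{FS} in general.
It gives arrays with $N$ columns and about $7.56\log_2N$, $27.32\log_2N$ and $79.74\log_2N$ rows for $k=3,4,5$.
Theorem~\ref{thm:strict} strictly lowers the leading constant for every $k\ge3$.

The union-free problem was posed by Erd\H os and Moser.
Frankl and F\"uredi \cite{FF} obtained the exponent $1/4$.
They reached the order $2^{n/3}$ only for \emph{weakly} union-free families, in which the forbidden equation must involve four distinct sets.
Coppersmith and Shearer \cite{CS} proved
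\[
 2^{(0.31349+o(1))n}\le\UF(n)\le2^{(0.4998+o(1))n}.
\]
Theorem~\ref{thm:main} matches the bound of Frankl and F\"uredi for the weak problem up to a constant factor.
It reduces the number of tests for two defectives among $N$ items from about $3.19\log_2N$ to $3\log_2N+O(1)$.
We know of no earlier improvement of the lower bounds of \cite{EFF} and \cite{CS} in the exponent; see also \cite[Theorem~IV.1]{QWG}.

The scheme of random overlapping constraints, thinning, and deletion of close pairs before longer tuples is that of Bhandari and Khetan \cite{BK}.
Yuan and Zhu \cite{YZ} used an odd-parity rule on disjoint blocks to beat the probabilistic bound for hashing, through the same comparison of three-word and two-word biases that we make.
Probabilistic bounds were also beaten for separating systems in \cite{Ran} and for perfect hashing in \cite{XY,LS}.
The linear-algebra argument that excludes $x_1\cup x_2=x_1\cup x_3$ is Tolhuizen's \cite{Tol}.
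Randomness indexed by prefixes is borrowed from random tree codes \cite[Section~6.9]{Gal}.

Our results do not determine any of these growth rates.
The gain for cover-free families is numerically small, and we do not know whether $R_{1,t}>B_{1,t}$ for $t\ge3$.

\paragraph{Proof roadmap.}
Section~\ref{sec:cf} proves the bound on $\CF(n)$.
Sections~\ref{sec:laws} and~\ref{sec:thin} set up an alteration lemma for arbitrary patterns and local rules.
Section~\ref{sec:typical} identifies the typical covered triple, and Sections~\ref{sec:pairs} and~\ref{sec:triples} verify the hypotheses of the lemma for an explicit parity rule.
Section~\ref{sec:strict} applies the same lemma to prove Theorem~\ref{thm:strict}.
Section~\ref{sec:uf}, which can be read on its own, proves the bound on $\UF(n)$.
Appendix~\ref{app} lists the numerical values that we use.

We write $\log$ for the natural logarithm, $H$ for entropy, $h(p)$ for the binary entropy function, and $D(\cdot\|\cdot)$ for relative entropy, all in this base.

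\section{Construction of cover-free families}\label{sec:cf}

\begin{theorem}\label{thm:cf}
For all large $n$ there is a cover-free family with at least $\frac12\cdot1.13489^n$ words of length $n$.
\end{theorem}

\subsection{Patterns, laws, and the constant-weight bound}\label{sec:laws}

Let $P\subseteq\{0,1\}^k$.
An ordered $k$-tuple of distinct words is \emph{bad} if some pattern $\sigma\in P$ appears at none of its coordinates.
A \emph{$P$-family} is a family without bad tuples.
The $(s,t)$-cover-free families are the case $P=\{1^s0^t\}$, and the $k$-independent families are the case $P=\{0,1\}^k$.

For $0<p<1$, a \emph{$p$-law} is a probability distribution $\pi$ on some $\{0,1\}^j$ in which every coordinate has mean $p$.
Put
\[
 I(\pi)=jh(p)-H(\pi).
\]
The \emph{type} of a $j$-tuple of words is the distribution of its entries at a uniformly random coordinate.
There are at most $(n+1)^{2^j}$ types, and each type $\pi$ that occurs belongs to $\exp(nH(\pi)+O(\log n))$ tuples \cite[Chapter~2]{CK}.
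So $j$ independent uniform words of weight $pn$ have such a type $\pi$ with probability $\exp(-nI(\pi)+O(\log n))$.
Let $E(\sigma,p)$ be the minimum of $I(\pi)$ over the $p$-laws with $\pi(\sigma)=0$.
The rates of the constant-weight construction are
\begin{equation}\label{eq:B}
 B_{s,t}=\max_{0<p<1}\frac{E(1^s0^t,p)}{s+t-1},\qquad B_k=\frac{E(1^k,1/2)}{k-1}.
\end{equation}
The maximum exists.
Indeed, the largest entropy of a $p$-law with $\pi(1^s0^t)=0$ is concave in $p$, so $E$ is continuous on $(0,1)$.
Moreover $0<E\le(s+t-1)h(p)$, as the law with all coordinates equal shows, so $E$ tends to zero at both ends.

\begin{lemma}[Extremal law]\label{lem:ext}
Let $\pi^*$ be a $p$-law with support $\{0,1\}^k\setminus\{\sigma\}$, and suppose that $\log\pi^*$ is an affine function on this support.
Then every $p$-law $\pi$ with $\pi(\sigma)=0$ satisfies
\[
 I(\pi)=I(\pi^*)+D(\pi\|\pi^*).
\]
In particular, $E(\sigma,p)=I(\pi^*)$.
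\end{lemma}
\begin{proof}
The two laws have the same means, so $\log\pi^*$ has the same expectation under both.
Hence $D(\pi\|\pi^*)=H(\pi^*)-H(\pi)$.
\end{proof}

\subsection{Thinning a system of overlapping constraints}\label{sec:thin}

A \emph{local rule} is a function $F\colon\{0,1\}^\ell\to[0,1]$ that is not identically zero.
Let $\pi$ be a $p$-law on $\{0,1\}^j$.
Form a $j\times\ell$ matrix whose columns are independent samples from $\pi$, and call its rows $X_1,\ldots,X_j$.
The mean $\bar F_p=\E F(X_1)$ is positive and depends only on $p$.
For $\alpha>0$ define
\[
 \Lambda(\pi)=\frac{\E[F(X_1)\cdots F(X_j)]}{\bar F_p^{\,j}},\qquad
 J(\pi)=I(\pi)-\alpha\log\Lambda(\pi),
\]
with $J(\pi)=+\infty$ if $\Lambda(\pi)=0$.
Thus $\Lambda(\pi)$ is the factor by which one random constraint changes the frequency of tuples of type $\pi$.

\begin{lemma}[Alteration]\label{lem:alt}
Fix $P\subseteq\{0,1\}^k$, a local rule $F$, and numbers $0<p<1$, $\alpha>0$, $\delta\ge0$ and $R>0$.
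Assume the following.
\begin{enumerate}
\item[(a)] $h(p)+\alpha\log\bar F_p>R$.
\item[(b)] If $\delta>0$, then $J(\pi)>R$ for every $p$-law $\pi$ on $\{0,1\}^2$ with $\pi(10)\le\delta$.
\item[(c)] $J(\pi)>(k-1)R$ for every $p$-law $\pi$ on $\{0,1\}^k$ that vanishes at some $\sigma\in P$ and whose two-coordinate marginals all give mass at least $\delta$ to $10$.
\end{enumerate}
Then for all large $n$ there is a $P$-family with at least $\frac12e^{Rn}$ words of length $n$.
\end{lemma}
\begin{proof}
Put $p_n=\lfloor pn\rfloor/n$, $r=\lceil\alpha n\rceil$, $M=e^{Rn}$ and $\bar N=\binom n{p_nn}\bar F_{p_n}^{\,r}$.
By~(a), $M\le\bar N$ for large $n$.
Choose maps $\Gamma_1,\ldots,\Gamma_r\colon[\ell]\to[n]$ independently and uniformly.
Given these maps, keep each word $x$ of weight $p_nn$ independently with probability
\[
 \frac M{\bar N}\prod_{a=1}^rF(x\circ\Gamma_a).
\]
The expected number of kept words is $M$.

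Consider $j$ distinct words of weight $p_nn$ and joint type $\pi$.
The $\ell$ columns that $\Gamma_a$ reads are independent samples from $\pi$.
So all $j$ words are kept with probability $M^j\binom n{p_nn}^{-j}\Lambda(\pi)^r$.
For $j\le k$ the function $\Lambda$ is bounded uniformly in $n$, and the expected number of kept tuples of type $\pi$ is at most
\begin{equation}\label{eq:count}
 n^{O(1)}M^je^{-nJ(\pi)}.
\end{equation}

Call two distinct words $x,y$ \emph{close} if $|x\setminus y|<\delta n$.
Call a tuple \emph{far} if it contains no close pair.
The function $e^{-J}=e^{-I}\Lambda^\alpha$ is continuous, also as the common mean of the law varies.
Every limit of types of close pairs is a law as in~(b), and every limit of types of far bad tuples is a law as in~(c).
By compactness there is $\zeta>0$ such that, for large $n$, types of the first kind have $J\ge R+\zeta$ and types of the second kind have $J\ge(k-1)R+\zeta$.
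Summing~\eqref{eq:count} over types, we expect at most $n^{O(1)}Me^{-\zeta n}$ kept close pairs and kept far bad tuples in total.
Remove one word from each.
What remains is a $P$-family, and its expected size is $(1-o(1))M$.
\end{proof}

\subsection{The typical covered triple}\label{sec:typical}

Now let $k=3$ and $P=\{100\}$.
For $0<b<1$ put $\beta=1+b-b^2$ and $p=b(2-b)/\beta$, so that $1-p=(1-b)/\beta$.
The odds $p/(1-p)=b(2-b)/(1-b)$ increase from $0$ to $\infty$, so every $p$ arises from exactly one $b$.
Define $\pi^*(100)=0$ and
\[
 \pi^*(\omega)=\beta^{-1}b^{\,\omega_2+\omega_3}(1-b)^{3-\omega_1-\omega_2-\omega_3}\qquad(\omega\ne100).
\]
Adding the seven values shows that $\pi^*$ is a $p$-law.
Its entropy is $\log\beta-2p\log b-3(1-p)\log(1-b)$.
Lemma~\ref{lem:ext} therefore gives
\[
 E(100,p)=I(\pi^*)=2\log\beta-p\log\bigl(b(2-b)^3\bigr).
\]
The derivative of the right side in $b$ is $-(dp/db)\log(b(2-b)^3)$, because $p\cdot\frac d{db}\log(b(2-b)^3)=(2-4b)/\beta$.
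The function $b(2-b)^3$ increases from $0$ on $(0,1/2)$ and then decreases to $1$.
So $E(100,p)$ is largest at the unique root in $(0,1)$ of
\[
 b(2-b)^3=1.
\]
For the rest of Section~\ref{sec:cf} we fix this root $b=0.1607132\ldots$.
Then
\begin{equation}\label{eq:base}
 I(\pi^*)=2\log\beta,\qquad e^{B_{1,2}}=\beta=1.134884\ldots,\qquad p=0.26046\ldots.
\end{equation}

We apply Lemma~\ref{lem:alt} with this $p$ and with
\[
 \ell=15,\qquad F(v)=\frac{1-(-1)^{|v|}}2,\qquad \alpha=\frac58,\qquad \delta=0.085,\qquad R=\log1.13489.
\]
Put $q=(1-2p)^{15}$, so that $\bar F_p=(1-q)/2$ and $0<q<1.7\cdot10^{-5}$.
Condition~(a) holds, since $h(p)+\alpha\log\bar F_p>0.5735-0.4333$ and $R<0.1266$.

\subsection{Close pairs}\label{sec:pairs}

A $p$-law on $\{0,1\}^2$ is determined by $d=\pi(10)=\pi(01)$.
Its value of $I$ is
\[
 I(d)=h(p)-p\,h\Bigl(\frac dp\Bigr)-(1-p)\,h\Bigl(\frac d{1-p}\Bigr).
\]
This function is convex and vanishes at $d=p(1-p)>\delta$, so it decreases on $[0,\delta]$.
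Expanding the two factors $F$ gives
\[
 \Lambda=\frac{1-2q+(1-4d)^{15}}{(1-q)^2}\le\frac{1+e^{-60d}}{1-2q}\qquad(0\le d\le\delta).
\]
Hence $J\ge I(d)-\Pi(d)-10^{-4}$, where $\Pi(d)=\frac58\log(1+e^{-60d})$ is convex and decreasing.

Suppose first that $d\le0.02$.
The inequalities $h(v)\le v\log(e/v)$, $p(1-p)\le1/4$ and $v\log(e/v)\le6v+e^{-6}$ give
\[
 I(d)\ge h(p)-2d\log\frac e{2d}\ge0.5735-12d-0.0025.
\]
Since $\Pi(0)<0.4333$ and $\Pi(0.02)<0.165$, convexity gives $\Pi(d)\le0.4333-12d$.
So $I(d)-\Pi(d)>0.137$.

On the rest of $[0,\delta]$ we compare $I$ at the right end of an interval with $\Pi$ at its left end.
\begin{center}
\begin{tabular}{cccc}\toprule
Interval & $I$ exceeds & $\Pi$ is below & $I-\Pi$ exceeds\\\midrule
$[0.02,\,0.04]$ & $0.306$ & $0.165$ & $0.141$\\
$[0.04,\,0.06]$ & $0.224$ & $0.055$ & $0.169$\\
$[0.06,\,0.085]$ & $0.145$ & $0.017$ & $0.128$\\\bottomrule
\end{tabular}
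\end{center}
In all cases $J>0.127>R$, which is condition~(b).

\subsection{Far triples}\label{sec:triples}

\begin{lemma}\label{lem:far}
Every law $\pi$ as in condition~(c) satisfies $J(\pi)>2\log\beta+10^{-5}$.
\end{lemma}
\begin{proof}
Put $d_1=\pi(101)$, $d_2=\pi(110)$, $c=\pi(011)$ and $d_3=d_1+d_2-c$.
Since $\pi(100)=0$ and the three means equal $p$,
\[
 \pi(111)=p-d_1-d_2,\qquad \pi(010)=d_1-c,\qquad \pi(001)=d_2-c.
\]
The three pairs of coordinates show $10$ with probabilities $d_1,d_2,d_3$, so each $d_i$ lies in $[\delta,p]$.
The sum of all three coordinates is odd with probability $p-2c$.
Expanding the three factors $F$ gives
\[
 \Lambda(\pi)=\frac{1-3q+Y}{(1-q)^3},\qquad Y=\sum_{i=1}^3(1-4d_i)^{15}-(1-2p+4c)^{15}.
\]
Since $(1-q)^3\ge1-3q$, we have $\Lambda(\pi)\le1+Y/(1-3q)$.
Put $\gamma=\alpha/(1-3q)$, so that $0.625<\gamma<0.6251$, and write $D=D(\pi\|\pi^*)$.
By Lemma~\ref{lem:ext} and~\eqref{eq:base},
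\[
 J(\pi)\ge2\log\beta+D-\gamma Y.
\]
It remains to show that $D-\gamma Y>10^{-5}$.

Let $\psi(a,a')=a\log(a/a')-a+a'\ge0$.
Then $D$ is the sum of $\psi(\pi(\omega),\pi^*(\omega))$ over $\omega\ne100$.
By the log-sum inequality, $D\ge\psi(\pi(A),\pi^*(A))$ for every nonempty set $A$ of such patterns.

Suppose first that $d_3<1/6$.
The event $\omega_2=\omega_3=1$ has probability $p-d_3>0.09$ under $\pi$ and probability $bp<0.045$ under $\pi^*$.
So $D\ge\psi(0.09,0.045)>0.017$.
On the other hand $d_i\ge\delta$ gives $\gamma Y\le3\gamma\cdot0.66^{15}<0.004$, and we are done.

Now suppose that $d_3\ge1/6$.
Then $\gamma(1-4d_3)^{15}\le\gamma\,3^{-15}<5\cdot10^{-8}$.
Under $\pi^*$ the parameters $d_1,d_2$ equal $d^*=b(1-b)/\beta$, and $c$ equals $c^*=bd^*$.
Keeping three terms of $D$, we get
\begin{equation}\label{eq:split}
 D-\gamma Y\ge G(c)-g(d_1)-g(d_2)-5\cdot10^{-8},
\end{equation}
where
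\[
 g(d)=\gamma(1-4d)^{15}-\psi(d,d^*),\qquad G(c)=\gamma(1-2p+4c)^{15}+\psi(c,c^*).
\]
Write $u=1-4d^*$ and $\tau=1-2p+4c^*$.

We first bound $g$.
Its second derivative is $3360\gamma(1-4d)^{13}-1/d$.
The function $d(1-4d)^{13}$ is nonincreasing for $d\ge1/56$, and $3360\gamma\cdot0.085\cdot0.66^{13}<0.81$.
So $g$ is concave on $[\delta,p]$.
We have $g'(d^*)=-60\gamma u^{14}\in(-0.00449,0)$.
On $[0.118,d^*]$ we have $g''\le3360\gamma\cdot0.528^{13}-1/d^*<-7.89$.
As $d^*-0.118>0.00085$, it follows that $g'(0.118)>0$.
Hence the maximum of $g$ on $[\delta,p]$ lies in $[0.118,d^*]$, and Taylor's formula at $d^*$ gives
\[
 g(d)\le g(d^*)+\frac{0.00449^2}{2\cdot7.89}<\gamma u^{15}+1.28\cdot10^{-6}\qquad(\delta\le d\le p).
\]

We next bound $G$.
Its first term is convex for $c\ge0$, with slope $\lambda=60\gamma\tau^{14}<0.01$ at $c^*$.
The minimum of $\lambda(c-c^*)+\psi(c,c^*)$ is attained at $c=c^*e^{-\lambda}$ and equals $c^*(1-\lambda-e^{-\lambda})\ge-c^*\lambda^2/2$.
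Since $c^*<0.0192$,
\[
 G(c)\ge\gamma\tau^{15}-0.96\cdot10^{-6}.
\]

Finally $\tau^{15}-2u^{15}>2.245\cdot10^{-5}$.
Substituting in~\eqref{eq:split},
\[
 D-\gamma Y>0.625\cdot2.245\cdot10^{-5}-(0.96+2.56+0.05)\cdot10^{-6}>1.04\cdot10^{-5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cf}]
Since $\beta>1.1348844$, we have $R-\log\beta<5\cdot10^{-6}$.
So Lemma~\ref{lem:far} gives condition~(c) of Lemma~\ref{lem:alt}.
Conditions~(a) and~(b) were checked in Sections~\ref{sec:typical} and~\ref{sec:pairs}.
\end{proof}

\section{A strict gain for other patterns}\label{sec:strict}

Theorem~\ref{thm:cf} and~\eqref{eq:base} prove Theorem~\ref{thm:strict} for $(s,t)=(1,2)$.
For the other cases we use few constraints, and then the local rule has to be tested at only one law.

\subsection{A criterion at the extremal law}

\begin{lemma}\label{lem:crit}
Let $k\ge3$, let $\pi^*$ be as in Lemma~\ref{lem:ext}, and let $F$ be a local rule with $\Lambda(\pi^*)<1$.
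Then the hypotheses of Lemma~\ref{lem:alt} hold for $P=\{\sigma\}$ and $\delta=0$, with some $\alpha>0$ and some $R>E(\sigma,p)/(k-1)$.
\end{lemma}
\begin{proof}
Consider the compact set of $p$-laws with $\pi(\sigma)=0$.
By continuity and Lemma~\ref{lem:ext}, there is $\varepsilon>0$ such that each of them satisfies $\Lambda(\pi)\le1-\varepsilon$ or $I(\pi)\ge I(\pi^*)+\varepsilon$.
All of them satisfy $I(\pi)\ge I(\pi^*)$ and $\Lambda(\pi)\le\bar F_p^{-k}$.
So $\inf J>I(\pi^*)$ for every sufficiently small $\alpha>0$.
Under $\pi^*$ the first coordinate does not determine the others, so $H(\pi^*)>h(p)$ and $I(\pi^*)<(k-1)h(p)$.
Hence we may also assume that $h(p)+\alpha\log\bar F_p>I(\pi^*)/(k-1)$.
Any $R$ slightly larger than $I(\pi^*)/(k-1)$ now satisfies~(a) and~(c), and~(b) is vacuous.
\end{proof}

The extremal law has a simple form.
Suppose that $\sum_i|\sigma_i-p|>1$.
The equation
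\begin{equation}\label{eq:theta}
 \prod_{i=1}^k\bigl(1-(1-\theta)|\sigma_i-p|\bigr)=\theta
\end{equation}
has a root $\theta\in(0,1)$, because its left side is the larger one at $\theta=0$ and the smaller one just below $\theta=1$.
For any such root, let $\mu$ be the product law with means $(1-\theta)p+\theta\sigma_i$.
Equation~\eqref{eq:theta} says that $\mu(\sigma)=\theta$.
Let $\pi^*$ be $\mu$ conditioned on $\omega\ne\sigma$.
For every $S\subseteq[k]$,
\begin{equation}\label{eq:mom}
 m(S):=\E_{\pi^*}\prod_{i\in S}(\omega_i-p)=\frac{\theta^{|S|}-\theta}{1-\theta}\prod_{i\in S}(\sigma_i-p).
\end{equation}
The case $|S|=1$ shows that $\pi^*$ is a $p$-law, so Lemma~\ref{lem:ext} applies to it.

\subsection{Independent families}\label{sec:indep}

Let $k\ge3$, $p=1/2$ and $\sigma=1^k$, so that~\eqref{eq:theta} reads $((1+\theta)/2)^k=\theta$.
Let $F$ be the indicator of odd weight on $\{0,1\}^\ell$, with $\ell$ even.
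For every $\frac12$-law $\pi$,
\[
 \Lambda(\pi)=\sum_{S\subseteq[k]}(-1)^{|S|}\Bigl(\E_\pi\prod_{i\in S}(1-2\omega_i)\Bigr)^{\ell}.
\]
Complementing a coordinate of $\{0,1\}^k$ changes neither $I$ nor $\Lambda$, since $\ell$ is even.
So condition~(c) for the pattern $1^k$ implies condition~(c) for all $2^k$ patterns.
By Lemmas~\ref{lem:alt} and~\ref{lem:crit}, the inequality $R_k>B_k$ follows once $\Lambda(\pi^*)<1$.
By~\eqref{eq:mom},
\[
 \Lambda(\pi^*)=1+\Bigl(\frac\theta{1-\theta}\Bigr)^{\ell}\Sigma,\qquad
 \Sigma=\sum_{j=2}^k(-1)^j\binom kj(1-\theta^{j-1})^\ell.
\]

For $k=3$ we have $\Sigma=(1-\theta)^\ell\bigl(3-(1+\theta)^\ell\bigr)$, which is negative for large $\ell$.

For $k\ge4$ we choose $\ell$ so that the term $j=2$ has decayed while the later terms have not.
Since $0.55^k<0.1$, there is a root $\theta<0.1$, and it satisfies $\theta<0.55^k$.
Take an even $\ell$ with $2\le\ell\theta\le2.2$.
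Then $(1-\theta)^\ell\le e^{-2}$, and $|(1-\theta^{j-1})^\ell-1|\le2.2\,\theta^{j-2}$ for $j\ge3$.
Also $\sum_{j\ge3}(-1)^j\binom kj=-\binom{k-1}2$ and $\binom kj\le\binom k3\binom{k-3}{j-3}$.
Therefore
\[
 \Sigma\le\binom k2e^{-2}-\binom{k-1}2+2.2\,\theta\binom k3(1+\theta)^{k-3}
 \le\binom{k-1}2\bigl(2e^{-2}-1+k\cdot0.605^k\bigr).
\]
This is negative, since $2e^{-2}<0.28$ and $k\cdot0.605^k<0.54$ for $k\ge4$.

\subsection{Covering an intersection}

Let $s,t\ge2$, $k=s+t$ and $\sigma=1^s0^t$, and let $p$ attain the maximum in~\eqref{eq:B}.
If $p=1/2$, complementing coordinates gives $B_{s,t}=B_k$.
A $k$-independent family is $(s,t)$-cover-free, so $R_{s,t}\ge R_k>B_{s,t}$ by Section~\ref{sec:indep}.

Suppose that $p\ne1/2$.
We have $\sum_i|\sigma_i-p|=s(1-p)+tp\ge2$, so~\eqref{eq:mom} applies.
For odd $\ell$ and $0<\varepsilon<1$ take
\[
 F(v)=\frac12\Bigl(1+\varepsilon\prod_{i=1}^\ell(v_i-p)\Bigr).
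\]
Then $\bar F_p=1/2$ and $\Lambda(\pi^*)=\sum_S\varepsilon^{|S|}m(S)^\ell$.
As a polynomial in $\varepsilon$, this has constant term $1$, no linear term, and quadratic coefficient
\[
 -\theta^\ell\Bigl[\binom s2(1-p)^{2\ell}-st\,p^\ell(1-p)^\ell+\binom t2p^{2\ell}\Bigr].
\]
Since $p\ne1-p$, one of the outer terms dominates for large $\ell$, and the coefficient is negative.
Fix such an odd $\ell$ and take $\varepsilon$ small.
Then $\Lambda(\pi^*)<1$, and Lemmas~\ref{lem:alt} and~\ref{lem:crit} give $R_{s,t}>B_{s,t}$.
This completes the proof of Theorem~\ref{thm:strict}.

\section{The exponent one third for union-free families}\label{sec:uf}

\begin{theorem}\label{thm:uf}
There is a constant $C>0$ such that $\UF(n)\ge C\,2^{n/3}$ for all large $n$.
\end{theorem}

In this section $p=1-2^{-1/2}=0.2928\ldots$, and $\mu$ denotes the product law with mean $p$ on words of any length.
The union of two independent samples from $\mu$ is uniform.
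So four independent samples of length $L$ satisfy
\begin{equation}\label{eq:coll}
 \Pr[y_1\cup y_2=y_3\cup y_4]=2^{-L}.
\end{equation}

\subsection{Blocks with independent columns}

\begin{lemma}\label{lem:block}
There are $\eta>0$ and $L_0$ with the following property.
For $L\ge L_0$ and $r=\lceil0.3L\rceil$, there are an $r\times L$ matrix $T$ over $\F_2$ and a set $\mathcal I\subseteq\{0,1\}^L$ with $\mu(\mathcal I)\ge1-e^{-\eta L}$ such that, for every $y\in\mathcal I$, the columns of $T$ indexed by $y$ are linearly independent and
\[
 2^r\mu(y)\le2^{-0.55L}.
\]
\end{lemma}
\begin{proof}
Call $y$ typical if $0.29L\le|y|\le0.295L$.
By Hoeffding's inequality, the atypical words have measure exponentially small in $L$.
A typical word has $\mu(y)=2^{-L/2}(1+\sqrt2)^{-|y|}\le2^{-0.868L}$, which gives the displayed bound for large $L$.
For a uniformly random $T$, the columns indexed by a typical $y$ are dependent with probability at most $2^{|y|-r}\le2^{-0.005L}$.
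So for some $T$ the typical words with dependent columns have measure at most $2^{-0.005L}$.
Let $\mathcal I$ consist of the other typical words.
\end{proof}

Enlarge $L_0$ so that $\sum_{L\ge L_0}e^{-\eta L}\le1/2$.
For large $n$, cut $[n]$ into blocks of lengths $L_1<\cdots<L_m$, where $L_j=L_0+j$ for $j<m$ and $L_0+m\le L_m\le2(L_0+m)$.
Let $r_j$, $T_j$ and $\mathcal I_j$ be given by Lemma~\ref{lem:block} for the length $L_j$, and put $n_j=L_1+\cdots+L_j$, with $n_0=0$.
Since $n_{j-1}\ge j(j-1)/2$ and $r_j\le2(L_0+j)$, there is a constant $K$, independent of $n$, such that
\begin{equation}\label{eq:K}
 \sum_{j=1}^m2^{4r_j-0.1n_{j-1}}\le K.
 \qquad\text{Moreover,}\qquad
 \prod_{j=1}^m\mu(\mathcal I_j)\ge\frac12.
\end{equation}
Letting the lengths grow is what keeps both losses bounded.

\subsection{Checks that read all earlier blocks}

A \emph{prefix of depth $j$} is an element of $\mathcal I_1\times\cdots\times\mathcal I_j$, regarded as a word of length $n_j$.
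For every $j\in[m]$ and every prefix $x$ of depth $j-1$, choose a uniform vector $\xi(x)\in\F_2^{r_j}$, all independently.
The empty prefix is \emph{accepted}.
A prefix $xy$ with last block $y\in\mathcal I_j$ is accepted if $x$ is accepted and
\[
 T_jy=\xi(x).
\]
Let $S_j$ be the set of accepted prefixes of depth $j$.

\begin{lemma}[Cancellation]\label{lem:canc}
Let $x_1,\ldots,x_4\in S_j$ satisfy $x_1\cup x_2=x_3\cup x_4$.
Then either the four prefixes are distinct, or $(x_3,x_4)$ equals $(x_1,x_2)$ or $(x_2,x_1)$.
\end{lemma}
\begin{proof}
We first show that $z\cup x=z\cup x'$ implies $x=x'$, for all $z,x,x'\in S_j$.
Otherwise let $i$ be the first block at which $x$ and $x'$ differ, and let $y\ne y'$ be their parts in this block.
The earlier blocks agree, so $T_iy=T_iy'$.
Thus the columns of $T_i$ indexed by $y+y'$ sum to zero.
But $y+y'$ is a nonempty subset of the $i$-th block of $z$, whose columns are independent.
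This is a contradiction.

It follows that if one of $x_1,x_2$ equals one of $x_3,x_4$, then the other two are equal as well.
If $x_1=x_2$, then $x_1\cup x_3=x_1\cup x_1$, so $x_3=x_1$ and we are in the previous case.
The case $x_3=x_4$ is symmetric.
\end{proof}

So a subset of $S_m$ is union-free as soon as it contains no \emph{collision}, that is, no ordered quadruple of distinct words with $x_1\cup x_2=x_3\cup x_4$.

\subsection{Counting collisions}

Give a block $y\in\mathcal I_j$ the \emph{mass} $w(y)=2^{r_j}\mu(y)$.
The mass of a prefix, or of a tuple of prefixes, is the product of the masses of all its blocks.
A prefix $x$ of depth $j$ is accepted with probability $2^{-(r_1+\cdots+r_j)}$.
Hence
\begin{equation}\label{eq:mass}
 w(x)\Pr[x\in S_j]=\mu(x),\qquad w(x)\le2^{-0.55n_j}.
\end{equation}

\begin{lemma}\label{lem:coll}
The expected total mass of the collisions in $S_m$ is at most $K'2^{-n}$, where $K'=2K(K+1)$.
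\end{lemma}
\begin{proof}
Put $W_j=\sum_{x\in S_j}w(x)$ and $V_j=\sum_{x\in S_j}w(x)^2$.
By~\eqref{eq:mass}, $\E W_j\le1$ and $V_j\le2^{-0.55n_j}W_j$.
We can write
\[
 W_j=\sum_{x\in S_{j-1}}w(x)Z_x,\qquad Z_x=\sum_{y\in\mathcal I_j:\ T_jy=\xi(x)}w(y).
\]
Given $S_{j-1}$, the variables $Z_x$ are independent, lie in $[0,2^{r_j}]$, and have mean at most $1$.
Therefore
\[
 \E W_j^2\le\E W_{j-1}^2+2^{r_j}\E V_{j-1}\le\E W_{j-1}^2+2^{r_j-0.55n_{j-1}}.
\]
Since $W_0=1$, the bound~\eqref{eq:K} gives $\E W_j^2\le K+1$.
Hence
\begin{equation}\label{eq:V}
 \E V_j^2\le(K+1)\,2^{-1.1n_j}\qquad(0\le j\le m).
\end{equation}

Classify a collision by the least depth $j\ge1$ at which its four prefixes are distinct.
By Lemma~\ref{lem:canc}, its prefixes of depth $j-1$ have the form $(x,x',x,x')$ or $(x,x',x',x)$.
All such quadruples from $S_{j-1}$ together have mass at most $2V_{j-1}^2$.

In block $j$ we ignore the checks.
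By~\eqref{eq:coll}, the quadruples of blocks with $y_1\cup y_2=y_3\cup y_4$ have total mass at most $2^{4r_j-L_j}$.

In each later block $i$ the four prefixes are already distinct.
Their vectors $\xi$ are then independent of each other and of the choices at smaller depths.
So any given quadruple of blocks passes with conditional probability $2^{-4r_i}$.
By~\eqref{eq:coll}, block $i$ multiplies the expected mass by at most $2^{-L_i}$.

Summing over $j$ and using~\eqref{eq:V} and~\eqref{eq:K}, the expected mass of all collisions is at most
\[
 \sum_{j=1}^m2(K+1)\,2^{-1.1n_{j-1}}\,2^{4r_j}\,2^{-(n-n_{j-1})}\le2K(K+1)\,2^{-n}.\qedhere
\]
\end{proof}

\subsection{From masses to the size of the family}

\begin{proof}[Proof of Theorem~\ref{thm:uf}]
Let $M=(4K')^{-1/3}2^{n/3}$.
Keep each $x\in S_m$ independently with probability $Mw(x)$, which is at most $1$ for large $n$ by~\eqref{eq:mass}.
By~\eqref{eq:K} and~\eqref{eq:mass}, the expected number of kept words is at least $M/2$.
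By Lemma~\ref{lem:coll}, the expected number of kept collisions is at most $K'M^42^{-n}=M/4$.
Remove one word from each kept collision.
For some outcome at least $M/4$ words remain, and they form a union-free family by Lemma~\ref{lem:canc}.
\end{proof}

Theorems~\ref{thm:cf} and~\ref{thm:uf} together give Theorem~\ref{thm:main}.

\section*{AI use disclosure}
This paper was written by an AI model.
No program was run for it, and every numerical step can be checked with a calculator.

\appendix
\section{The numerical values}\label{app}

At $b=0.1607132$ and $b=0.1607133$, the function $b(2-b)^3$ takes the values $0.9999997\ldots$ and $1.0000002\ldots$.
So the root of Section~\ref{sec:typical} lies between these two points.
This gives the following enclosures.
\begin{center}
\begin{tabular}{lll}\toprule
Quantity & Lower bound & Upper bound\\\midrule
$\beta=1+b-b^2$ & $1.1348844$ & $1.1348846$\\
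$p=b(2-b)/\beta$ & $0.260464$ & $0.260466$\\
$d^*=1-1/\beta$ & $0.1188529$ & $0.1188532$\\
$c^*=bd^*$ & $0.0191012$ & $0.0191013$\\
$u=1-4d^*$ & $0.52458$ & $0.52459$\\
$\tau=1-2p+4c^*$ & $0.55547$ & $0.55548$\\
$h(p)$ & $0.5735$ & $0.5736$\\\bottomrule
\end{tabular}
\end{center}
Section~\ref{sec:pairs} uses
\begin{gather*}
 I(0.04)=0.3062\ldots,\qquad I(0.06)=0.2247\ldots,\qquad I(0.085)=0.1452\ldots,\\
 \Pi(0)=0.4332\ldots,\quad \Pi(0.02)=0.1645\ldots,\quad \Pi(0.04)=0.0542\ldots,\quad \Pi(0.06)=0.0168\ldots.
\end{gather*}
Section~\ref{sec:triples} uses
\begin{gather*}
 u^{14}<1.196\cdot10^{-4},\quad u^{15}<6.271\cdot10^{-5},\quad
 \tau^{14}<2.663\cdot10^{-4},\quad \tau^{15}>1.4787\cdot10^{-4},\\
 0.66^{13}<0.00451,\qquad 0.66^{15}<0.002,\qquad 0.528^{13}<2.48\cdot10^{-4}.
\end{gather*}

\begin{thebibliography}{99}

\bibitem{BK}
S.~Bhandari and A.~Khetan.
Constructions and upper bounds for trifferent codes.
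arXiv preprint, November 2026.

\bibitem{CS}
D.~Coppersmith and J.~B. Shearer.
New bounds for union-free families of sets.
\emph{Electron. J. Combin.}, 5:R39, 1998.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner.
\emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}.
Cambridge University Press, second edition, 2011.

\bibitem{DRR}
A.~G. D'yachkov, V.~V. Rykov, and A.~M. Rashad.
Superimposed distance codes.
\emph{Problems Control Inform. Theory}, 18:237--250, 1989.

\bibitem{DVPS}
A.~G. D'yachkov, I.~V. Vorobyev, N.~A. Polyanskii, and V.~Yu. Shchukin.
Bounds on the rate of superimposed codes.
arXiv:1401.0050, 2014.

\bibitem{EFF}
P.~Erd\H os, P.~Frankl, and Z.~F\"uredi.
Families of finite sets in which no set is covered by the union of two others.
\emph{J. Combin. Theory Ser. A}, 33:158--166, 1982.

\bibitem{FS}
N.~Franceti\'c and B.~Stevens.
Asymptotic size of covering arrays: an application of entropy compression.
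\emph{J. Combin. Des.}, 25:243--257, 2017.

\bibitem{FF}
P.~Frankl and Z.~F\"uredi.
Union-free hypergraphs and probability theory.
\emph{European J. Combin.}, 5:127--131, 1984.

\bibitem{Gal}
R.~G. Gallager.
\emph{Information Theory and Reliable Communication}.
Wiley, 1968.

\bibitem{KS64}
W.~H. Kautz and R.~C. Singleton.
Nonrandom binary superimposed codes.
\emph{IEEE Trans. Inform. Theory}, 10:363--377, 1964.

\bibitem{KSp}
D.~J. Kleitman and J.~Spencer.
Families of $k$-independent sets.
\emph{Discrete Math.}, 6:255--262, 1973.

\bibitem{LS}
S.~Li and M.~Shi.
The probabilistic bound for perfect hashing is sharp only for binary alphabets.
arXiv:2611.08230, 2026.

\bibitem{QWG}
B.~Qian, X.~Wang, and G.~Ge.
Improved lower bounds for secure codes and related structures.
arXiv:2108.07987, 2021.

\bibitem{Ran}
H.~Randriambololona.
$(2,1)$-separating systems beyond the probabilistic bound.
\emph{Israel J. Math.}, 195:171--186, 2013.

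\bibitem{Roux}
G.~Roux.
\emph{$k$-propri\'et\'es dans des tableaux de $n$ colonnes: cas particulier de la $k$-surjectivit\'e et de la $k$-permutivit\'e}.
PhD thesis, Universit\'e Paris 6, 1987.

\bibitem{Tol}
L.~M. G.~M. Tolhuizen.
New rate pairs in the zero-error capacity region of the binary multiplying channel without feedback.
\emph{IEEE Trans. Inform. Theory}, 46:1043--1046, 2000.

\bibitem{XY}
C.~Xing and C.~Yuan.
Beating the probabilistic lower bound on $q$-perfect hashing.
\emph{Combinatorica}, 43:347--366, 2023.

\bibitem{YZ}
C.~Yuan and R.~Zhu.
Improving the trifference lower bound via non-perfect hashing.
arXiv:2611.11262, 2026.

\end{thebibliography}
\end{document}
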